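\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\pa}{\partial}
\newcommand{\DC}{\mathcal D}
\newcommand{\FC}{\mathcal F}
\newcommand{\JC}{\mathcal J}
\newcommand{\BS}{\mathbb{BS}\mathrm{Bim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ag}{\mathfrak a}
\newcommand{\bg}{\mathfrak b}
\newcommand{\dg}{\mathfrak d}
\newcommand{\ngg}{\mathfrak n}
\newcommand{\TG}{\mathfrak T}
\newcommand{\vv}{\mathbf v}
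\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The two-color Soergel calculus over an arbitrary commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We present the category of Bott--Samelson bimodules by generators and relations for every dihedral realization with surjective coroots, over every commutative ring. No faithfulness, balancedness or invertibility is required. The new generators are vertices labeled by central elements of the structure algebra. Each morphism space has a filtration whose layers obey Soergel's Hom formula for different dihedral groups. Over a complete local ring we also determine the Grothendieck ring.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $s$ and $t$ act as reflections on a free module $V$ over a commutative ring $\Bbbk$, and let $R=\operatorname{Sym}V$. The bimodules $B_s=R\ot_{R^s}R(1)$ and $B_t=R\ot_{R^t}R(1)$ generate the monoidal category $\BS$ of Bott--Samelson bimodules. Elias \cite{E} described this category by planar diagrams, following Libedinsky \cite{Lib} in the right-angled case. When $st$ has infinite order, the generators are polynomials, dots and trivalent vertices. We call the category they define the \emph{one-color calculus} $\DC$. When $st$ has order $m$ there is one more generator, a $2m$-valent vertex, which is tied to the Jones--Wenzl projector $JW_{m-1}$.

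The proof in \cite{E} that diagrams and bimodules agree requires a realization covered by Soergel's theory \cite{Soe}, in which the quantum numbers below $m$ are invertible and, for finite $m$, so is the Cartan determinant. These hypotheses have since been weakened. The work of Elias--Williamson \cite{EW,EWloc}, Abe \cite{Abe,Abe2} and Hazi \cite{Hazi} covers faithful realizations over a noetherian domain in which certain quantum binomial coefficients vanish. For unfaithful realizations these authors study a different category, which omits some bimodule maps.

Here we keep all the bimodule maps and find the missing diagrams. We assume only that the two coroots $V\to\Bbbk$ are surjective, which is what makes $R^s\subset R$ and $R^t\subset R$ Frobenius extensions. The main new feature comes from zero divisors. Over $\Z/p^n$, for example, a single category of bimodules contains the morphisms of $n$ different dihedral groups.

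\subsection{Diagrams for all bimodule maps}

Let $\Lambda$ be the structure algebra of the infinite dihedral group. It is an $R$-bimodule with a map to every Bott--Samelson bimodule $B_w$. Each element $\tau\in\Lambda$ which commutes with $R$ therefore gives morphisms $R\to B_w$, and we draw these as vertices $\tau_w$. In Definition~\ref{def:main} we adjoin these vertices to $\DC$ and impose five kinds of relation: linearity, absorption, rotation, fusion, and a Jones--Wenzl relation. The result is a category $\DC^+$.

\begin{thm}\label{thm:A}
For every realization of a finite or infinite dihedral group with surjective coroots, over any commutative ring, the functor $\FC\colon\DC^+\to\BS$ is an equivalence.
\end{thm}

The labels $\tau$ are explicit. Write $-x$ and $-y$ for the off-diagonal Cartan entries, and call the coroots \emph{independent} if together they map $V$ onto $\Bbbk^2$. In that case there is one family of vertices for each $j\ge2$ and each scalar killed by the two-colored quantum numbers $[j]_x$ and $[j]_y$. Under the hypotheses of \cite{E}, one family suffices, and it contains the $2m$-valent vertex (Example~\ref{ex:elias}).

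The proof uses a chain of ideals of $R$,
\begin{equation}\label{chain}
0\subset\ag_1\subset\ag'\subset\ag_2\subset\ag_3\subset\cdots\subset\ag_\infty\subset R,\qquad \ag_\infty=\textstyle\bigcup_m\ag_m,
\end{equation}
defined in \S\ref{sec:central}. The step ending in $\ag_m$ has \emph{level} $m$, the step $\ag_1\subset\ag'$ has level $2$, and the last step has level $\infty$. For independent coroots, $\ag'=0$, and $\ag_m$ is the annihilator of the least common multiples of $[1]_x,\dots,[m]_x$ and of $[1]_y,\dots,[m]_y$, taken in $\Z[x,y]$.

Let $W_m$ be the dihedral group of order $2m$, where $W_1=\Z/2$. Let $\epsilon_m$ be the standard trace on its Hecke algebra, and let $b_w$ be the product of Kazhdan--Lusztig generators along a word $w$.

\begin{thm}\label{thm:B}
Let $w$ end in $s$. Filter $\Hom(R,B_w)$ by requiring the image to lie in $\bg B_w$, for $\bg$ in \eqref{chain}. The layer attached to a step $\bg'\subset\bg$ of level $m$ is $(\bg/\bg')\ot Q_{m,w}$. Here $Q_{m,w}$ is a graded projective module of graded rank $\epsilon_m(b_w)$ over a universal ring, and does not depend on the realization.
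\end{thm}

By adjunction and color symmetry this describes every morphism space. The categorification theorem also survives.

\begin{thm}\label{thm:C}
Let $\Bbbk$ be a complete noetherian local ring. Let $m$ be least with $\ag_m=R$, or $m=\infty$ if there is no such integer. Then the indecomposable Soergel bimodules are indexed, up to shift, by $W_m$, and their Grothendieck ring is the Hecke algebra of $W_m$.
\end{thm}

Over a noetherian ring, finitely many vertices generate the category for any realization of a finite dihedral group (Corollary~\ref{cor:finite}). In general infinitely many are needed (Example~\ref{ex:infinite}). We give no presentation for three colors, where finite generation already fails over $\mathbb C$ (Example~\ref{ex:three}).

\subsection{Related work}

The structure algebra goes back to Kostant and Kumar \cite{KK}, and its quantum binomial structure constants in rank two appear in Kitchloo \cite{Kit}. Our vertices generalize the maps $v_k$ of \cite[\S6.1.2]{E}. The way we move them to the boundary of a diagram follows the jellyfish algorithm of \cite{BMPS}. The denominators of two-colored Jones--Wenzl projectors were determined in \cite{Hazi}. We take $R^s$ to be the kernel of the Demazure operator, as Hazi \cite{Hazi2} suggests for degenerate roots. In other directions, Li \cite{Li} presents the dihedral Ext groups in characteristic zero, and Shchigolev \cite{Shc} studies morphisms for sequences of arbitrary reflections.

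\subsection{Structure of the paper}

Section~\ref{sec:real} fixes notation and recalls the one-color calculus. Section~\ref{sec:Lambda} describes $\Lambda$ and its central elements. Section~\ref{sec:JW} expresses the Jones--Wenzl projector through $\Lambda$ and analyzes a single layer. Section~\ref{sec:diag} defines $\DC^+$ and proves Theorems~\ref{thm:A} and~\ref{thm:B}. Section~\ref{sec:cons} proves Theorem~\ref{thm:C} and gives examples.

\section{Realizations and the one-color calculus}\label{sec:real}

\subsection{Quantum numbers}

Put $\Psi_2=x$. For $d\ge3$, let $\Psi_d\in\Z[x,y]$ be the minimal polynomial of $4\cos^2(\pi/d)$, evaluated at $xy$. The two-colored quantum numbers of \cite[Appendix A]{E} factor as $[n]_x=\prod_{1<d\mid n}\Psi_d$. We write $[n]=[n]_x$ and $[-n]=-[n]$. The binomial coefficient $\qb{i+j}{i}$ is the product of those $\Psi_d$ for which $\lfloor (i+j)/d\rfloor>\lfloor i/d\rfloor+\lfloor j/d\rfloor$. Set
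\[
\mu_m=\Psi_2\cdots\Psi_m,\qquad \nu_m=\Psi_3\cdots\Psi_m,\qquad \kappa_m=\mu_m/[m],
\]
with empty products equal to $1$. Then $[d]$ divides $\mu_m$ for $d\le m$, and $\qb m2$ divides $\nu_m$ for $m\geq2$.

\begin{claim}\label{cl:units}
Let $m\ge2$ and work modulo $\Psi_m$. Then $\Psi_d$ is invertible unless $d\mid m$ or $m\mid d$. In particular $\kappa_m$ is invertible. The coefficient $\qb{i+j}i$ is zero if $i,j<m\le i+j$. It is invertible if $i+j=m-1$, or if $m\mid i$ and $j<m$.
\end{claim}

\begin{proof}
Suppose $\Psi_d=\Psi_m=0$ in an algebraically closed field, and write $xy=2+\zeta+\zeta^{-1}$. Then $\zeta$ is a root of the $d$-th and $m$-th cyclotomic polynomials, so one of $d,m$ divides the other. The remaining statements follow from the factorizations above.
\end{proof}

\subsection{Realizations}

Let $W=\langle s,t\mid s^2=t^2=1\rangle$ and $\sigma=st$. The letter $r$ denotes either color. A \emph{realization} is a free $\Bbbk$-module $V$ of finite rank, with $\alpha_r\in V$ and surjections $\pa_r\colon V\to\Bbbk$ such that $\pa_r(\alpha_r)=2$. The group $W$ acts by $r(f)=f-\pa_r(f)\alpha_r$. Put $x=-\pa_s(\alpha_t)$ and $y=-\pa_t(\alpha_s)$. Every realization of $W_m$ is regarded as a realization of $W$.

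Grade $R=\operatorname{Sym}V$ with $V$ in degree $2$. Extend $\pa_r$ to $R$ by the twisted Leibniz rule, and put $R^r=\ker\pa_r$. This is the ring of $r$-invariants whenever $\alpha_r$ is not a zero divisor, for instance under the Demazure surjectivity assumption of \cite{E}. Fix $\varpi_r\in V$ with $\pa_r(\varpi_r)=1$. Then $R=R^r\oplus R^r\varpi_r$, and $R^r$ is generated by $V\cap R^r$ and $\varpi_r\,r(\varpi_r)$. The extension is Frobenius, with coproduct $\Delta_r=\varpi_r\ot1-1\ot r(\varpi_r)$.

The \emph{generic realization} $\tilde V$ is free on $\alpha_s,\alpha_t,\varpi_s,\varpi_t$ over $\Z[x,y,\delta,\delta']$, where $\delta=\pa_t(\varpi_s)$ and $\delta'=\pa_s(\varpi_t)$. It is faithful, and its polynomial ring $\tilde R$ is a domain. There is a homomorphism $\tilde R\to R$ commuting with $W$ and with both $\pa_r$. A tilde always marks the generic version of an object. Most identities below are checked generically and then specialized.

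\subsection{Bott--Samelson bimodules}

For a word $w=r_1\cdots r_k$, let $B_w=R\ot_{R^{r_1}}\cdots\ot_{R^{r_k}}R(k)$, and let $\bar w$ be the reversed word. We ignore the shift when treating $B_w$ as a ring. Let $c_i\in B_w$ be $\varpi_{r_i}\ot1-1\ot\varpi_{r_i}$, placed around the $i$-th tensor sign. The monomials $c^e=\prod c_i^{e_i}$, for $e\in\{0,1\}^k$, form a left $R$-basis. Thus $B_w=R\ot_{\tilde R}\tilde B_w$. As an iterated quadratic extension of $R$, the ring $B_w$ is isomorphic to its left $R$-linear dual as a module over itself. With $\xi^r=\sum_{r_i=r}c_i$, a telescoping sum gives
\begin{equation}\label{comm}
fb-bf=\bigl(\pa_s(f)\xi^s+\pa_t(f)\xi^t\bigr)b\qquad(f\in V,\ b\in B_w).
\end{equation}
The ring $\tilde B_w$ embeds in the $\tilde R$-valued functions on subexpressions $e$. The tensor $f_0\ot\cdots\ot f_k$ takes the value $\prod_i r_1^{e_1}\cdots r_i^{e_i}(f_i)$. We write $w^e=r_1^{e_1}\cdots r_k^{e_k}$.

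For a bimodule $P$, let $Z(P)=\Hom(R,P)$ be the set of elements commuting with $R$. For an $(R,R^s)$-bimodule $P$, let $Z^s(P)$ be the set of elements commuting with $R^s$. Frobenius reciprocity gives an isomorphism
\begin{equation}\label{Delta}
Z^s(P)\xrightarrow{\ \sim\ }Z(P\ot_{R^s}R),\qquad p\mapsto\Delta_sp=\varpi_sp\ot1-p\ot s(\varpi_s),
\end{equation}
with inverse $\id\ot\pa_s$.

Let $\DC$ be the category of \cite[\S5.3]{E}. Its objects are words. Its morphisms are generated by polynomial boxes, dots and trivalent vertices, modulo isotopy and the needle, barbell, polynomial forcing and Frobenius relations. There is a functor $\FC\colon\DC\to\BS$. For $b\in B_w$, let $[b]$ be the endomorphism of $w$ which places the tensor factors of $b$ in the successive regions. We use two known facts about the generic realization.

\begin{itemize}
\item[(F1)] The functor $\FC\colon\tilde\DC\to\widetilde{\BS}$ is an equivalence, and $\Hom(\tilde R,\tilde B_w)$ is graded free of rank $\epsilon_\infty(b_w)$. This is Abe's theorem \cite{Abe} for a faithful realization of $W$ over a noetherian domain.
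\item[(F2)] The degree zero endomorphisms of an alternating word of length $m$ are spanned by the two-colored crossingless matchings on $m-1$ strands. Morphisms between two nonempty alternating words ending in different colors have positive degree. See \cite[Proposition 1.1, \S5.3.3, Appendix A]{E}.
\end{itemize}

\section{The structure algebra}\label{sec:Lambda}

\subsection{Definitions}

The dot $B_{urw}\to B_{uw}$ and the splitting $B_{urw}\to B_{urrw}$ are ring homomorphisms and bimodule maps. Let $\Lambda$ be the graded inverse limit of all the $B_w$ along these maps. We write $\lambda|_w$ for the components of $\lambda\in\Lambda$. Generically, $\lambda$ is a function $W\to\tilde R$ of bounded degree such that $e\mapsto\lambda(w^e)$ lies in $\tilde B_w$ for every $w$.

We regard $\Lambda$ as a subring of $B_w\ot_R\Lambda$ by $\lambda\mapsto(\lambda|_{ww'})_{w'}$. Generically, an element of $B_w\ot_R\Lambda$ is a function of $e$ and of the total product $z\in W$, and $\Lambda$ consists of those which depend only on $z$. The elements $\xi^s,\xi^t$ belong to $\Lambda$, and \eqref{comm} holds in $B_w\ot_R\Lambda$.

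\subsection{A Newton basis}

We begin generically. Identify $W/\langle s\rangle$ with $\Z$ by $\sigma^n\mapsto n$, so that $s(n)=-n$ and $t(n)=-1-n$. Put $\gamma_{2n+1}=\sigma^n(\alpha_s)$ and $\gamma_{2n}=-\sigma^n(\alpha_t)$. Then $\gamma_{i-1}+\gamma_{i+1}$ equals $x\gamma_i$ for $i$ odd and $y\gamma_i$ for $i$ even. The element $\xi=\xi^t$ is a function on $\Z$ with $\xi(0)=0$ and $\xi(n)-\xi(n-1)=\gamma_{2n}$. Summing gives $\xi(n)-\xi(i)=[n-i]\gamma_{n+i+1}$.

For an interval $I=[k,l]\subset\Z$ of cardinality $j\ge0$, define
\[
E_I(n)=\frac1{[j]!}\prod_{i\in I}\bigl(\xi(n)-\xi(i)\bigr)=\qb{n-k}{j}\prod_{i\in I}\gamma_{n+i+1}\in\tilde R .
\]
Let $W$ act on functions by $(z\cdot\lambda)(n)=z(\lambda(z^{-1}n))$. If $I'$ is an interval of cardinality $j'$, disjoint from $I$ and adjacent to it, then
\begin{equation}\label{rules}
E_IE_{I'}=\qb{j+j'}{j}E_{I\cup I'},\qquad E_{[k-1,l]}-E_{[k,l+1]}=\gamma_{k+l+1}E_{[k,l]},\qquad z\cdot E_I=E_{zI}.
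\end{equation}
These follow at once from the product formula. Let $u_j$ be the alternating word of length $j$ ending in $t$, and let $I_j=[-\lfloor j/2\rfloor,\lfloor (j-1)/2\rfloor]$. The subexpressions of $u_j$ reach exactly $I_{j+1}$, and the proper ones stay in $I_j$. Either $rI_j=I_j$, or
\begin{equation}\label{shift}
I_j\cup rI_j=I_{j+1},\qquad I_j\cap rI_j=I_{j-1},\qquad E_{I_j}-E_{rI_j}=\pm\alpha_rE_{I_{j-1}}.
\end{equation}

\begin{claim}\label{cl:basis}
Each $E_I$ lies in $\tilde\Lambda$, and $\Lambda=R\ot_{\tilde R}\tilde\Lambda$. Let $\Lambda^s$ be the $R$-span of the $E_I$, and $\Gamma_m$ the span of those with $|I|<m$.
\begin{enumerate}
\item $\Lambda^s$ is a subring, and any choice of one interval of each cardinality gives a basis.
\item $\Lambda=\Lambda^s\oplus\Lambda^s\varpi_s$.
\item If $L$ is $\Lambda$, $\Lambda^s$ or $\Gamma_m$, then $B_w\ot_RL=\bigoplus_ec^eL$.
\end{enumerate}
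\end{claim}

\begin{proof}
By \eqref{rules}, the $E_{I_j}$ span the same module as all the $E_I$. By \eqref{shift}, this span and each $\tilde\Gamma_m$ are stable under $\pa_r\lambda=(\lambda-r\cdot\lambda)/\alpha_r$. Comparing values gives
\begin{equation}\label{slide}
\lambda|_{rw}=1\ot\lambda|_w+c_1\bigl(1\ot(\pa_r\lambda)|_w\bigr),\qquad 1\ot\lambda|_w=\lambda|_{rw}-c_1(\pa_r\lambda)|_{rw}.
\end{equation}
Induction on $w$ shows that $E_I\in\tilde\Lambda$.

Evaluating at the full subexpression shows that $E_{I_j}|_{u_j}=c^{(1,\dots,1)}$. Also $E_{I_j}$ vanishes on every other alternating word of length at most $j$. Now work over any $R$. An element $\lambda$ is determined by its components on alternating words. If $w$ is a shortest one with $\lambda|_w\neq0$, then every dot kills $\lambda|_w$. Hence $\lambda|_w$ is a multiple of $c^{(1,\dots,1)}$, and $2|w|\le\deg\lambda$. Subtracting and repeating, we see that $1$ and the $E_{I_j}$ of both colors, for $j\geq1$, form a basis of $\Lambda$. This gives the base change statement, and (1) follows from \eqref{rules}.

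The same argument shows that $\tilde\Lambda^s$ consists of the functions with $\lambda(zs)=\lambda(z)$. For $\lambda\in\tilde\Lambda$, put $\lambda'(z)=(\lambda(z)-\lambda(zs))/z(\alpha_s)$. This lies in $\tilde\Lambda$, as one sees by expanding $\lambda|_{ws}$ over $\tilde B_w$. Both $\lambda'$ and $\lambda-\lambda'\varpi_s$ lie in $\tilde\Lambda^s$, which proves (2). Part (3) follows generically from \eqref{slide} by induction on $w$, and then by base change.
\end{proof}

Put $\eta=E_{[0,1]}$ and $\vv_m=E_{[1,m-1]}$. Then
\begin{equation}\label{xieta}
x\eta=\xi(\xi-\gamma_2),\qquad \xi\vv_m=[m]E_{[0,m-1]}.
\end{equation}

\subsection{Central elements}\label{sec:central}

Let $q=\varpi_s\,s(\varpi_s)$. The generic function $z\mapsto q-z(q)$ lies in $\tilde\Lambda^s$, has degree $4$, and vanishes at $0$. It therefore equals $g\xi+h\eta$. Evaluating at $1$ and $-1$ gives
\[
g=s\,\pa_t(q)\in V,\qquad h=\pa_s(g)=(2\delta+y)-(2+x\delta)(\delta+y)\in\Bbbk .
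\]
Let $\dg=\pa_t(V\cap R^s)\subset\Bbbk$. It contains $2\delta+y=\pa_t(\varpi_s+s\varpi_s)$ and $2+x\delta=\pa_t(\alpha_t+x\varpi_s)$, so $h\in\dg$. Together with \eqref{comm}, this shows that $R^s$ acts on the right through $\Lambda^s$. In particular $\Lambda=\Lambda^s\ot_{R^s}R$. For $P$ equal to $B_w$ or $B_w\ot_R\Lambda^s$, we obtain
\begin{equation}\label{central}
Z^s(P)=\{p\in P:\ \dg\,\xi p=0,\ \ (g\xi+h\eta)p=0\}.
\end{equation}
Write $\TG=Z(\Lambda)$ and $\TG^s=Z^s(\Lambda^s)$, so that $\TG=\Delta_s\TG^s$ by \eqref{Delta}.

\begin{defn}
Let $\ngg=\Ann_R\dg$. An \emph{admissible pair of level} $m\ge2$ is a pair $(a,a')$ of homogeneous elements of $R$, with $\deg a'=\deg a-2$, such that
\[
a'\in\ngg,\qquad x\nu_ma\in\ngg,\qquad (xg-h\gamma_2)\nu_ma=0,\qquad h\nu_ma+ga'=0 .
\]
An admissible pair of level $1$ is a pair $(a,0)$ with $a\in\ngg$ homogeneous and $ga=0$. Let $\ag_m$ be the ideal spanned by the first entries of the admissible pairs of level $m$, and put $\ag'=\ag_2\cap\ngg$.
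\end{defn}

Since $h\ngg=0$, we have $\ag'=\{a\in\ngg:xga=0\}$. It follows that \eqref{chain} is a chain, and that $a'$ always lies in $\ag'$. For $m\ge3$ we have $\ag_m=\{a:\Psi_ma\in\ag_{m-1}\}$. Moreover $x\ag_2\subset\ag'$ and $x\ag'\subset\ag_1$. We record two consequences for a step $\bg'\subset\bg$ of finite level $m$.
\begin{itemize}
\item If $m\ge2$, then $\Psi_m$ kills $\bg/\bg'$.
\item Every homogeneous $a\in\bg$ belongs to an admissible pair $(a,a')$ of level $m$ with $a'\in\bg'$. For $\bg\subset\ag'$ we take $a'=0$.
\end{itemize}

\begin{lemma}\label{lem:lift}
Let $\Theta,\Theta'\in\tilde B_w\ot\tilde\Lambda^s$ satisfy $\xi\Theta'=\mu_m\Theta$, and let $(a,a')$ be admissible of level $m$. Then $a\Theta'+a'\Theta$ lies in $Z^s(B_w\ot_R\Lambda^s)$. In particular,
\begin{equation}\label{tau}
\tau_m(a,a')=a\kappa_m\vv_m+a'E_{[0,m-1]}\in\TG^s .
\end{equation}
\end{lemma}

\begin{proof}
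For $m=1$, the element $a$ kills $\dg$, $g$ and $h$. Let $m\ge2$. The first equation in \eqref{central} is immediate. Cancelling $x$ generically in \eqref{xieta} gives $\eta\Theta'=\nu_m(\xi-\gamma_2)\Theta$. Hence
\[
(g\xi+h\eta)(a\Theta'+a'\Theta)=a\nu_m(xg-h\gamma_2)\Theta+(h\nu_ma+ga')\xi\Theta+ha'\eta\Theta=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bound}
Let $P$ be $B_w$ or $\Lambda^s$, let $\bg'\subset\bg$ be a step of level $m\le\infty$, and let $p\in Z^s(P)\cap\bg P$. Then $E_{[0,j-1]}\,p\in\bg'P$ for $1\le j<m$. Moreover $\TG^s\subset\ag_\infty\Lambda^s$.
\end{lemma}

\begin{proof}
Let $p\in Z^s(P)$ be homogeneous. Then $\dg$ kills $\xi p$ and $x\eta p=(\xi-\gamma_2)\xi p$. We also have $h\eta p+g\xi p=0$, and so
\[
(xg-h\gamma_2)\eta p=g\xi^2p=-h\eta\,\xi p=0 .
\]
Thus corresponding coordinates of $\eta p$ and $\xi p$ in an $R$-basis form admissible pairs of level $2$. This gives $\eta p\in\ag_2P$ and $\xi p\in\ag'P$. For $j\ge2$,
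\[
\qb j2E_{[0,j-1]}\,p=E_{[2,j-1]}\,\eta p\in\ag_2P,
\]
so $E_{[0,j-1]}\,p\in\ag_jP$. Finally, if $p\in\ag'P$ then $g\xi p=-h\eta p=0$, so $\xi p\in\ag_1P$. These inclusions cover every step.

Let $\tau=\sum_j a_j\vv_j\in\TG^s$. Since $E_{[-1,0]}=\eta+\alpha_s\xi$, the element
\[
E_{[-1,0]}\tau=\sum_j\qb{j+1}2a_jE_{[-1,j-1]}
\]
lies in $\ag_2\Lambda^s$. Hence $a_j\in\ag_{j+1}$.
\end{proof}

\begin{example}\label{ex:indep}
If the coroots are independent, then $\dg=\Bbbk$ and we may take $\delta=0$. This gives $h=-y$ and $g=y\,s(\varpi_s)$. Therefore $\ag'=0$ and $\ag_m=\Ann_R(x\nu_m,y\nu_m)$ for $m\geq2$. For $\tau=\sum a_j\vv_j$, the equations \eqref{central} read $[j]_xa_j=0$ and $y\qb{j+1}2a_j=0$. Odd quantum numbers are $\pm1$ modulo $xy$, so
\[
\TG^s=\bigoplus_{j\ge2}\Ann_R([j]_x,[j]_y)\,\vv_j .
\]
\end{example}

\section{Jones--Wenzl projectors and layers}\label{sec:JW}

A \emph{generic map} is an $(\tilde R,\tilde R^s)$-bimodule map $\phi\colon\tilde B_w\to\tilde B_{w'}$, or a specialization of one. Over the fraction field of $\tilde R$, the right action of $\tilde R^s$ separates the points $n\in\Z$. Hence generic maps are $\Lambda^s$-linear. By (F1), $\phi\ot\id\colon B_{ws}\to B_{w's}$ is the image of a morphism of $\DC$.

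\subsection{Level infinity}

Let $\Lambda^s_+$ be the span of the $E_{[0,j-1]}$ for $j\ge1$. For a $\Lambda^s$-module $P$, let $D(P)$ be the submodule killed by $\Lambda_+^s$. Note that $D(\tilde B_w)=Z^s(\tilde B_w)$.

\begin{lemma}\label{lem:infty}
$D(\tilde B_w)$ is a free direct summand of $\tilde B_w$ as a left $\tilde R$-module. For every $\tilde R$-module $M$, we have $D(M\ot\tilde B_w)=M\ot D(\tilde B_w)$. For every realization, $\FC$ is faithful on $\DC$ and identifies $\Hom_\DC(\emptyset,ws)$ with $\Delta_sD(B_w)$.
\end{lemma}

\begin{proof}
Work generically, and let $N_j$ be the restriction of $\tilde\Lambda^s$ to $I_j$. This is a cyclic $\tilde\Lambda^s$-module, free of rank $j$ over $\tilde R$. We show that $\tilde B_w$ has a filtration with subquotients $N_j$ for various $j\ge1$.

By induction it suffices to treat $\tilde B_r\ot N_j$, which is generated over $\tilde\Lambda^s$ by $1$ and $c_1$. If $rI_j=I_j$, it equals $N_j\oplus c_1N_j$. Otherwise $1$ generates a copy of $N_{j+1}$, in which $E_{I_j}=\pm c_1E_{I_{j-1}}$ by \eqref{shift}. The quotient is then a quotient of $N_{j-1}$, and it equals $N_{j-1}$ by rank. The steps of the resulting filtration are saturated sub-bimodules, hence are $\tilde\Lambda^s$-stable.

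Each $I_j$ contains $0$. So the number of subquotients equals the rank of $\tilde B_w/\tilde\Lambda^s_+\tilde B_w$. This module needs at most one generator for each subquotient, so it is free. Since $\tilde B_w$ is self-dual,
\[
D(M\ot\tilde B_w)\cong\Hom_{\tilde R}(\tilde B_w/\tilde\Lambda_+^s\tilde B_w,\,M),
\]
and the first two assertions follow.

For any $R$, polynomial forcing moves all boxes to the left. Hence $R\ot\Hom_{\tilde\DC}(\emptyset,ws)$ maps onto $\Hom_\DC(\emptyset,ws)$. By (F1) and the above, its composite with $\FC$ is an isomorphism onto $\Delta_sD(B_w)$. The same argument applies to words ending in $t$ and to the empty word. Adjunction now gives faithfulness.
\end{proof}

\subsection{A formula for the projector}

Fix $m\ge1$ and put $u=u_{m-1}$. Consider $\Theta_m=1\ot E_{I_m}\in\tilde B_{s\bar u}\ot\tilde\Lambda^s$. Its value at $(e,n)$ is $E_{zI_m}(n)$, where $z=(s\bar u)^e$. Since $z^{-1}$ is a subexpression of $us$, the interval $zI_m$ contains $0$. By Claim~\ref{cl:basis} and \eqref{rules} we can therefore write
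\[
\Theta_m=\sum_{d=1}^m\beta_dE_{[0,d-1]},\qquad \beta_d\in\tilde B_{s\bar u},\quad\beta_m=1 .
\]
Define
\[
\Theta_m'=\sum_{d=1}^m\frac{\mu_m}{[d]}\,\beta_d\vv_d .
\]
Then $\xi\Theta_m'=\mu_m\Theta_m$. Also $\Theta'_m\equiv\kappa_m\vv_m$ modulo $\Psi_m$, with equality when $m=1$. Restrict the second tensor factor to $u$. This sends $\Theta_m$ to zero, and sends $\Theta_m'$ to an element $J\in\tilde B_{s\bar uu}$. Let $\St=\Lambda^s|_u\subset B_u$.

\begin{prop}\label{prop:JW}
The element $\Delta_sJ$ is the image of the morphism $\hat J_m\in\Hom_\DC(\emptyset,s\bar uus)$ obtained from the endomorphism $(-1)^{m-1}\kappa_mJW_{m-1}$ of $us$ by bending its lower legs up on the left.

When $\kappa_m$ is invertible, $\FC(JW_{m-1})=\pi\ot\id$ for an idempotent $\pi$ on $B_u$ with image $\St$. The map $\id-\pi$ is a linear combination of composites of generic maps through $B_{u_{m-3}}$, and is zero if $m\le2$.
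\end{prop}

\begin{proof}
We have $\xi J=0$, so $J\in Z^s(\tilde B_{s\bar uu})$. By adjunction, $\Delta_sJ$ corresponds to a degree zero endomorphism of $\tilde B_{us}$. By (F1) and (F2) this is a combination of crossingless matchings. It therefore has the form $\pi'\ot\id$ for a generic map $\pi'$, and each non-identity matching factors through $B_{u_{m-3}}$.

Since $J\in\tilde B_{s\bar u}\ot\St$, the image of $\pi'$ lies in $\St$. A cap is $\Lambda^s$-linear and kills $1$, so it kills $\St$. Hence $\pi'\ot\id$ is a multiple of $JW_{m-1}$.

To find the multiple, evaluate $J$ on the subexpression which omits only the first letter. There $zI_m=[1-m,0]$, so the value is
\[
\kappa_mE_{[1-m,-1]}(0)=\kappa_m\gamma_{2-m}\cdots\gamma_{-1}\gamma_0 .
\]
The identity matching corresponds to nested cups, whose value is $(-\gamma_0)(-\gamma_{-1})\cdots(-\gamma_{2-m})$. The other matchings contribute zero, since they factor through a shorter word. So the multiple is $(-1)^{m-1}\kappa_m$. Finally, $\pi=(-1)^{m-1}\kappa_m^{-1}\pi'$ is $\Lambda^s$-linear, fixes $1$, and has image inside $\St$.
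\end{proof}

\subsection{Finite levels}\label{sec:levels}

In this subsection the base ring is $\bar R=\tilde R/(\Psi_m)$ if $m\ge2$, and $\bar R=\tilde R$ if $m=1$. Write $\Gamma=\Gamma_m$ and $\vv=\vv_m$. Let $\Gamma_+$ be the span of the $E_{[0,j-1]}$ for $1\le j<m$. A superscript $\Gamma_+$ denotes the submodule killed by $\Gamma_+$.

We apply Claim~\ref{cl:units} to the product rule in \eqref{rules}. It shows that $\Gamma$ is a subring, and that $\Lambda^s$ is free over $\Gamma$ with basis $E_{[0,km-1]}$, $k\ge0$. It also shows that, for $0\le i,j<m$, the product $E_{[1-j,0]}E_{[1,i]}$ has invertible coefficient in degree $2(m-1)$ if $i+j=m-1$, and zero coefficient there otherwise. So $\Gamma$ is a Frobenius extension of $\bar R$, and $\vv$ spans the annihilator of $\Gamma_+$. Consequently, for every projective $\Gamma$-module $P$ and every $\bar R$-module $M$, multiplication by $\vv$ is an isomorphism
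\begin{equation}\label{norm}
M\ot P/\Gamma_+P\xrightarrow{\ \sim\ }(M\ot P)^{\Gamma_+}.
\end{equation}

\begin{prop}\label{prop:layer}
Let $P=B_w$ and let $M$ be an $\bar R$-module. The map
\[
\bigl(M\ot D(P)\bigr)\oplus\bigl(M\ot P/\Gamma_+P\bigr)\to(M\ot P)^{\Gamma_+},\qquad(p,b)\mapsto p+\vv b,
\]
is surjective. Its kernel is spanned by the elements
\begin{equation}\label{kernel}
\bigl(a\ot\phi(J),\,-a\ot\kappa_m\phi(1)\bigr),\qquad a\in M,\quad \phi\colon B_{s\bar uu}\to B_w\text{ generic}.
\end{equation}
Moreover $P^{\Gamma_+}$ is a projective $\bar R$-module, and $(M\ot P)^{\Gamma_+}=M\ot P^{\Gamma_+}$.
\end{prop}

\begin{proof}
The elements \eqref{kernel} lie in the kernel because $J=\kappa_m\vv\cdot1$ over $\bar R$. Consider the category whose morphisms are $\bar R$-linear combinations of generic maps. Every module in the statement is an additive functor of $P$ on this category. So the statement makes sense for direct summands, and passes to sums and summands.

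Each $B_w$ is a summand of a sum of objects of two kinds:
\[
B_{u_j}\ \text{ with }j\le m-2,\qquad\text{and}\qquad B_{w'}\ot\St .
\]
This follows by induction on $|w|$. If $w$ ends in $s$ or has two equal adjacent letters, then $B_w$ is a sum of two copies of a shorter word. If $w=u_j$ with $j\ge m-1$, then $w=w'u$, and Proposition~\ref{prop:JW} applies.

Suppose $P=B_{u_j}$ with $j\le m-2$. The $E_{I_i}$ with $i\ge m$ act by zero on $P$. Hence $M\ot D(P)\to(M\ot P)^{\Gamma_+}$ is bijective, by Lemma~\ref{lem:infty}. Every $b\in P$ has the form $\phi(1)$: apply dots to reach the subword $u_j$, and multiply by $b$. So, modulo \eqref{kernel}, the second summand is absorbed by the first. This proves the statement for $P$.

Suppose $P=B_{w'}\ot\St$. Restriction $\Gamma\to\St$ is bijective, so $P$ is free over $\Gamma$ by Claim~\ref{cl:basis}(3). Thus \eqref{norm} applies. Let $p\in D(\tilde B_{w'u})$. By adjunction, $\Delta_sp$ is obtained from nested cups by applying a bimodule map $\psi\colon\tilde B_{s\bar u}\to\tilde B_{w'}$ to the left half. By Proposition~\ref{prop:JW},
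\[
(\id\ot\pi)(p)=\pm\kappa_m^{-1}(\psi\ot\pi)(J).
\]
These elements span $D(P)$, by Lemma~\ref{lem:infty}. So, modulo \eqref{kernel}, the first summand is absorbed by the second. This proves the statement for $P$.
\end{proof}

\section{Dihedral diagrammatics}\label{sec:diag}

\subsection{Definitions}

For $\chi\colon\emptyset\to wr$, let
\[
\rho_r(\chi)=(\id_{rw}\ot\mathrm{cap}_r)\circ(\id_r\ot\chi\ot\id_r)\circ\mathrm{cup}_r\colon\ \emptyset\to rw
\]
be its rotation by one strand. For $\tau\in\TG$, the rotations of the bimodule maps $\tau|_{wr}$ form a compatible family as $w$ varies. They define an element $\tau^r\in Z(B_r\ot_R\Lambda)$. Explicitly, if $\tau=\Delta_r\tau'$, then $\tau^r=\varpi_r\ot\tau'-1\ot\tau'r(\varpi_r)$.

By Claim~\ref{cl:basis}(3), any $\Phi\in Z(B_{w'}\ot_R\Lambda)$ can be written uniquely as $\sum_ec^e\Phi^e$ with $\Phi^e\in\Lambda$. By \eqref{comm}, each $\Phi^e$ lies in $\TG$.

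\begin{defn}\label{def:main}
The graded monoidal category $\DC^+$ is obtained from $\DC$ by adjoining a vertex $\tau_w\colon\emptyset\to w$, of degree $\deg\tau-|w|$, for each homogeneous $\tau\in\TG$ and each word $w$. For $\Phi\in Z(B_{w'}\ot_R\Lambda)$, we abbreviate
\[
\Phi_{w'\mid w}=\sum_e[c^e\ot1]\circ(\Phi^e)_{w'w}.
\]
The following relations are imposed, for both colors.
\begin{itemize}
\item[(R1)] \textbf{Linearity.} $(\tau+\tau')_w=\tau_w+\tau'_w$, and $(\lambda\tau)_w=[\lambda|_w]\circ\tau_w$ for $\lambda\in\Lambda$.
\item[(R2)] \textbf{Absorption.} Placing a dot on the indicated leg $r$ of $\tau_{w'rw}$ gives $\tau_{w'w}$. Splitting that leg with a trivalent vertex gives $\tau_{w'rrw}$.
\item[(R3)] \textbf{Rotation.} $\rho_r(\tau_{wr})=(\tau^r)_{r\mid w}$.
\item[(R4)] \textbf{Fusion.} $\tau_{w'}\ot\tau'_w=(\tau|_{w'}\ot\tau')_{w'\mid w}$.
\item[(R5)] \textbf{Jones--Wenzl.} For each admissible pair $(a,a')$ of level $m$, with $u=u_{m-1}$,
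\[
a\hat J_m=\bigl(\Delta_s(a\Theta'_m+a'\Theta_m)\bigr)_{s\bar u\mid us}.
\]
\end{itemize}
\end{defn}

The right side of (R5) is defined by Lemma~\ref{lem:lift}. We will see that $\TG$ is generated over $\Lambda$ by the elements $\Delta_s\tau_m(a,a')$ of \eqref{tau}. So, by (R1), these are the only labels needed.

\subsection{The functor to bimodules}

Let $\FC(\tau_w)$ be the map $R\to B_w$ sending $1$ to $\tau|_w$. Then $\FC(\Phi_{w'\mid w})$ sends $1$ to the restriction of $\Phi$ to $B_{w'w}$. Relations (R1)--(R4) are therefore respected by construction, and (R5) is respected by Proposition~\ref{prop:JW}. This defines $\FC\colon\DC^+\to\BS$.

\subsection{Graph reduction}

\begin{claim}\label{cl:absorb}
For $\chi\in\Hom_\DC(w,w')$ and $b\in B_w$, we have $\chi\circ[b]\circ\tau_w=[\FC(\chi)(b)]\circ\tau_{w'}$.
\end{claim}

\begin{proof}
We may assume that $\chi$ is a generator tensored with identities. Identities in $\DC$ can be checked in bimodules, by Lemma~\ref{lem:infty}. The case of a box is clear. If $\chi$ is an ending dot or a splitting, then $\chi\circ[b]=[\FC(\chi)(b)]\circ\chi$, and (R2) applies.

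If $\chi$ is a starting dot or a merging, let $\chi'\colon w'\to w$ be the corresponding ending dot or splitting. Then $\tau_w=\chi'\circ\tau_{w'}$ by (R2), and $\chi\circ[b]\circ\chi'=[\FC(\chi)(b)]$.
\end{proof}

\begin{lemma}\label{lem:span}
$\Hom_{\DC^+}(\emptyset,w)$ is spanned by $\Hom_\DC(\emptyset,w)$ and the morphisms $[b]\circ\tau_w$.
\end{lemma}

\begin{proof}
Let $S(w)$ denote this span. By Claim~\ref{cl:absorb}, the spaces $S(w)$ are stable under postcomposition with morphisms of $\DC$. By (R4), we then have $S(w')\ot S(w)\subset S(w'w)$.

Next we show that the nesting operation $\chi\mapsto(\id_r\ot\chi\ot\id_r)\circ\mathrm{cup}_r$ sends $S(w)$ into $S(rwr)$. It suffices to treat $\chi=\tau_w$, where the result is $\rho_r(\tau_w\ot\mathrm{cup}_r)$. By Claim~\ref{cl:absorb},
\[
\tau_w\ot\mathrm{cup}_r=[b]\circ\tau_{wrr}\qquad\text{for some }b .
\]
Since the source is empty, a box in the rightmost region can be moved to the leftmost one. We may thus assume that $b$ has no factor in the rightmost region. Its boxes are then carried along by $\rho_r$, and (R3) finishes the verification.

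Finally, let $\chi\in S(w'w'')$. Nest $\tau_w$ repeatedly to obtain an element of $S(w'w\bar w')$. Tensor this with $\chi$, and cap off $\bar w'$ against $w'$. The result is $(\id_{w'}\ot\tau_w\ot\id_{w''})\circ\chi$, which therefore lies in $S(w'ww'')$. Hence the spaces $S(w)$ are stable under every generator.
\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
We first show that $\FC$ is bijective on $H=\Hom_{\DC^+}(\emptyset,ws)$. Put $P=B_w$, and identify $\Hom(R,B_{ws})$ with $Z^s(P)$ by \eqref{Delta}. For $\tau\in\TG^s$ and $b\in P$, write
\[
\langle\tau,b\rangle=[b\ot1]\circ(\Delta_s\tau)_{ws}.
\]
Its image under $\FC$ is $\tau b$. By (R1), the symbol $\langle\tau,b\rangle$ depends only on $\tau\ot b\in\TG^s\ot_{\Lambda^s}P$. By Claim~\ref{cl:absorb}, a generic map $\phi$ sends it to $\langle\tau,\phi(b)\rangle$.

For $\bg$ in the chain \eqref{chain}, set $\TG_\bg=\TG^s\cap\bg\Lambda^s$ and $Z_\bg=Z^s(P)\cap\bg P$. Let $H_\bg\subset H$ be spanned by $\bg\Hom_\DC(\emptyset,ws)$ and the $\langle\tau,b\rangle$ with $\tau\in\TG_\bg$. Then $H_R=H$ by Lemma~\ref{lem:span}, and $\FC(H_\bg)\subset Z_\bg$.

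Fix a step $\bg'\subset\bg$ of finite level $m$, and put $M=\bg/\bg'$. This is a module over the ring $\bar R$ of \S\ref{sec:levels}. By Lemma~\ref{lem:bound}, reduction modulo $\bg'$ gives injections
\[
Z_\bg/Z_{\bg'}\hookrightarrow(M\ot P)^{\Gamma_+},\qquad
\TG_\bg/\TG_{\bg'}\hookrightarrow(M\ot\Lambda^s)^{\Gamma_+}.
\]
By \eqref{norm}, the second target is generated over $\Lambda^s$ by $M\vv_m$. The element $\tau_m(a,a')$, with $a'\in\bg'$, maps to $a\kappa_m\vv_m$. Since $\kappa_m$ is invertible, the second injection is bijective. Thus
\[
\TG_\bg/\TG_{\bg'}\cong M\ot\Lambda^s/\Gamma_+\Lambda^s .
\]
Together with $\TG^s\subset\ag_\infty\Lambda^s$, this shows that the $\tau_m(a,a')$ generate $\TG^s$. Tensoring with $P$ and using Lemma~\ref{lem:infty}, we obtain a surjection
\begin{equation}\label{surj}
\bigl(M\ot D(P)\bigr)\oplus\bigl(M\ot P/\Gamma_+P\bigr)\twoheadrightarrow H_\bg/H_{\bg'} .
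\end{equation}
Its composite with $\FC$ is the map of Proposition~\ref{prop:layer}.

We claim that \eqref{surj} kills the elements \eqref{kernel}. Take $a\in\bg$ and an admissible pair $(a,a')$ with $a'\in\bg'$. Expand $a\Theta'_m+a'\Theta_m=\sum_ec^e\tau^e$. Modulo $\bg'$ this element is $a\kappa_m\vv_m$. Hence $\tau^e\in\TG_{\bg'}$ for $e\ne0$, while $\tau^0\equiv a\kappa_m\vv_m$. Applying $\phi$ to (R5) gives
\[
a\,\phi(J)=\sum_e\langle\tau^e,\phi(c^e)\rangle\equiv\langle\tau^0,\phi(1)\rangle\pmod{H_{\bg'}},
\]
which is the claim. By Proposition~\ref{prop:layer}, the composite
\[
H_\bg/H_{\bg'}\to Z_\bg/Z_{\bg'}\hookrightarrow(M\ot P)^{\Gamma_+}
\]
is bijective. Hence both arrows are bijective.

For the step of level $\infty$, put $M=R/\ag_\infty$. Since $\TG^s\subset\ag_\infty\Lambda^s$, the module $H/H_{\ag_\infty}$ is a quotient of $M\ot D(P)$. By Lemmas~\ref{lem:bound} and~\ref{lem:infty}, $Z_R/Z_{\ag_\infty}$ embeds in $M\ot D(P)$, and the composite is the identity. So $\FC$ is bijective on this layer too. Both $H_{\ag_\infty}$ and $Z_{\ag_\infty}$ are the unions of the lower steps. Hence $\FC$ is bijective on $H$.

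Words ending in $t$ are treated symmetrically. For the empty word, note that $\tau_\emptyset$ is a dotted $\tau_s$. The vertex $\tau_s$ comes from $\DC$, because $\Hom(R,B_s)=R\Delta_s$. So $\Hom_{\DC^+}(\emptyset,\emptyset)=R$. Adjunction now gives Theorem~\ref{thm:A}.

We have also identified the layers in Theorem~\ref{thm:B}. Take $Q_{m,ws}=\Delta_s(B_w)^{\Gamma_+}$ over $\bar R$ for finite $m$, and $Q_{\infty,ws}=\Delta_sD(\tilde B_w)$. It remains to compute graded ranks. For $m=\infty$ use (F1). For $m=1$ we have $\Gamma_+=0$, and the rank is $v(v+v^{-1})^{|w|}=\epsilon_1(b_{ws})$. For $2\le m<\infty$, the ring $\bar R$ is a domain, so the rank can be computed after any specialization. Specialize to the real reflection representation of $W_m$. There the only nonzero step has level $m$, so $Q_{m,ws}$ becomes $\Hom(R,B_{ws})$. By Soergel's Hom formula \cite{Soe}, this has graded rank $\epsilon_m(b_{ws})$.
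\end{proof}

\section{The Grothendieck group and examples}\label{sec:cons}

\subsection{Long words}

\begin{lemma}\label{lem:long}
Let $\Bbbk$ be local, and let $m<\infty$ be least with $\ag_m=R$. The projector $JW_{m-1}$ exists on both alternating words of length $m$. Its two images $G$ and $G'$ are isomorphic, by a map preserving $1\ot\cdots\ot1$. Moreover $B_r\ot G\cong G(1)\oplus G(-1)$ for both colors $r$.
\end{lemma}

\begin{proof}
If $m\ge3$, then $\Psi_m$ is not a unit, by minimality. So $\kappa_m$ and its color-reversed version are units by Claim~\ref{cl:units}. This is trivially true for $m\le2$. By Proposition~\ref{prop:JW} the projectors exist, with images $G=\Lambda|_{u_{m-1}s}$ and $G'=\Lambda|_{u_m}$.

For degree reasons, the pair $(1,0)$ is admissible of level $m$. Thus $\vv_m\in\TG^s$. If $m\ge2$ then also $h\nu_m=0$. The factors of $\nu_m$ not dividing $[m]$ are units, so $h\qb m2=0$. Since $\eta E_{[2,m-1]}=\qb m2E_{[0,m-1]}$, it follows that $\Gamma_m$ is stable under $\dg\xi$ and under $g\xi+h\eta$. So $\Gamma_m$ is an $(R,R^s)$-sub-bimodule of $\Lambda^s$, and restriction identifies $\Gamma_m\ot_{R^s}R\subset\Lambda$ with $G$. Claim~\ref{cl:basis}(3) now gives the decomposition of $B_r\ot G$.

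The sub-bimodule $\Gamma_m\ot_{R^s}R$ contains every element of $\Lambda$ of degree less than $2m$. By the color-reversed Claim~\ref{cl:basis}(2), the restrictions of these elements generate $G'$ as a bimodule. So restriction gives a surjection $G\to G'$ of free $R$-modules of rank $2m$, which must be an isomorphism.
\end{proof}

\begin{cor}\label{cor:finite}
Suppose $\ag_n=R$, as happens for every realization of $W_n$. Then $\BS$ is generated by $\DC$ and the vertices with at most $2n+2$ legs. If $\Bbbk$ is noetherian, finitely many vertices suffice.
\end{cor}

\begin{proof}
For a realization of $W_n$ we have $[n]_x=[n]_y=0$. Then $\nu_n$ kills $x$, $y$ and $h$, so $(1,0)$ is admissible.

The first assertion can be checked after localizing $\Bbbk$. Take $m\le n$ as in Lemma~\ref{lem:long}. By that lemma and Proposition~\ref{prop:JW}, every word of length $m+1$ is a summand of a sum of shorter words. Hence $\BS$ is generated by the morphisms between words of length at most $m+1$. Now apply Theorem~\ref{thm:A} and Lemma~\ref{lem:span}. In the noetherian case, the vertices with boundary $w$ span a finitely generated submodule of $B_w$.
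\end{proof}

\subsection{The Grothendieck group}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $K$ be the residue field, and let $\mathfrak M$ be the kernel of $R\to K$. Let $\JC$ be the ideal of morphisms $B_{w'}\to B_w$ with image in $\mathfrak MB_w$. By Nakayama's lemma it lies in the radical. Since $\Bbbk$ is complete, idempotents and isomorphisms lift modulo $\JC$.

By Lemma~\ref{lem:infty}, the image of $\DC$ modulo $\JC$ is $K\ot_R\DC$. This category is unchanged if $V$ is replaced by $K\ot\tilde V$, to which the categorification theorem of \cite[\S6]{EW} applies. So the Karoubi envelope of $\DC$ has one indecomposable $T_z$, up to shift, for each $z\in W$. It occurs once in the reduced word for $z$, where all other summands are shorter. The Grothendieck ring is the Hecke algebra of $W$.

We claim that $\DC$ spans $\Hom(R,B_w)$ modulo $\JC$ when $|w|<2m$. Suppose first that $w$ ends in $s$. The top nonzero step of \eqref{chain} has level $m$, and its lower ideal lies in $\mathfrak M$. The module $Q_{m,w}$ contains the span of the diagrams in $\DC$ as a direct summand. The two have the same rank, because no subexpression of $w$ reaches $\sigma^{\pm m}$. So they are equal, and the claim follows from Theorem~\ref{thm:B}.

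The same argument treats words ending in $t$, provided the integer $m_t$ defined with the colors reversed is at least $m$. Suppose $m_t<m$. Lemma~\ref{lem:long} gives a degree zero map from $sts\cdots$ to $tst\cdots$, both of length $m_t$, which preserves $1\ot\cdots\ot1$. By (F2), this map is not in $\DC+\JC$. But by adjunction it corresponds to a word of length $2m_t<2m$ ending in $s$, which is a contradiction. This proves the claim, and with it the theorem when $m=\infty$.

Let $m<\infty$. The claim applies to morphisms between two words of total length less than $2m$. It also applies to the endomorphisms of an alternating word of length $m$, since bending that word produces a doubled letter. Hence $G$ and the $T_z$ with $\ell(z)<m$ remain indecomposable as bimodules, and are pairwise non-isomorphic up to shift. By Lemma~\ref{lem:long} there are no other indecomposables. So the Hecke algebra of $W$ maps onto the Grothendieck ring, which is free of rank $2m$.

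The kernel contains $[G]-[G']$. In the Hecke algebra of $W$, the class of the image of a Jones--Wenzl projector is determined by graded ranks of morphism spaces in $\DC$. These ranks are the same as over the generic field, where the class is a Kazhdan--Lusztig basis element \cite[\S5.4.2]{E}. So $[G]-[G']$ is the defining relation of the Hecke algebra of $W_m$. That algebra is also free of rank $2m$, and the theorem follows.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:elias}
Take the balanced symmetric realizations of \cite[\S6]{E}, where $[m]=0$ and the smaller quantum numbers and $4-xy$ are invertible. The only nonzero step is $0\subset\ag_m=R$. So $\TG$ is generated by $(-1)^{m-1}\Delta_s\vv_m$. As a function on $W$, this is the product of the positive roots on $\langle\sigma^m\rangle$, and zero elsewhere. Its vertex on $(st)^k$ is the map $v_k$ of \cite{E}, and $v_m$ is the $2m$-valent vertex. At level $m$, relation (R5) is the relation $v_{m-1}=JW_{m-1}$.
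\end{example}

\begin{example}
Let $\Bbbk=\Z/p^n$ and $x=y=2$, with independent coroots. Then $[j]=j$. The nonzero layers have levels $p,p^2,\dots,p^n$, and each is a copy of $\mathbb F_p\ot R$. Thus $\Hom(R,B_w)$ has the graded length of a free $\mathbb F_p\ot R$-module of rank $\sum_{i=1}^n\epsilon_{p^i}(b_w)$. The Grothendieck ring is the Hecke algebra of $W_{p^n}$.
\end{example}

\begin{example}
The integer $m$ in Theorem~\ref{thm:C} can exceed the order of $st$. Let $F$ be a field of characteristic $2$, let $\lambda\in F\setminus\{0,1\}$, and let $\Bbbk=F[\varepsilon]/(\varepsilon^2)$. On $V=\Bbbk^2$ take
\[
\alpha_s=e_1,\qquad\pa_s=e_2^*,\qquad\alpha_t=\lambda e_1+\varepsilon e_2,\qquad\pa_t=\lambda e_2^*+\varepsilon e_1^*.
\]
Then $s\ne t$ and $st=ts$. With $\varpi_s=e_2$, we find $\dg=(\varepsilon)$, $h=\varepsilon(1+\lambda^2)$, and $g\equiv\lambda(1+\lambda^2)e_1$ modulo $\varepsilon$. Hence $\ag_1=0$, $\ag'=(\varepsilon)$, $\ag_2=\ag_3=(\varepsilon,e_1)$ and $\ag_4=R$. The bimodules categorify the Hecke algebra of $W_4$. This example also shows that both steps of level $2$ can be nonzero.
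\end{example}

In the last two examples we invert the roots, so that a morphism $B_w\to B_{w'}$ becomes a matrix indexed by subexpressions. Its \emph{support} is the set of elements $(w'^{\,e'})^{-1}w^e$ at which this matrix has a nonzero entry. Morphisms of $\DC$ are supported at the identity. Supports multiply under composition, and are conjugated by tensoring with identity maps.

\begin{example}\label{ex:infinite}
Let $\Bbbk=\mathbb R[\varepsilon]/(\varepsilon^2)$ and $x=y=2\cos(\pi/m)+\varepsilon$ with $m\ge3$, and let $V$ be free on the roots. Then $\BS$ is not finitely generated over $\DC$.

Indeed, $\ag_\infty=(\varepsilon)$, so every morphism is the sum of a morphism of $\DC$ and a map divisible by $\varepsilon$. A diagram containing two maps of the second kind is zero. So the supports of the morphisms produced by finitely many generators lie in finitely many conjugacy classes of $W$. But for every $j$, the element $\varepsilon c^{(1,\dots,1)}\in B_{(st)^{jm}}$ is central, with support $\sigma^{-jm}$.
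\end{example}

\begin{example}\label{ex:three}
Let $V=\mathbb C^3$ have basis $\alpha_s,\alpha_t,f_0$, where $f_0$ is invariant and $x=y$ is transcendental. Add a third reflection $p$, with root $f_0-\alpha_s$ and coroot $-\pa_s$. The Bott--Samelson category in these three colors is not finitely generated over the one-color calculus.

To see this, note that $sp$ acts by $f\mapsto f+\pa_s(f)f_0$. Its conjugates under the powers of $st$ commute, and they are independent over $\Z$. So the three reflections generate a group containing $\Z\wr\Z$ with index two. This group is not finitely presented \cite{Bau}. The supports of finitely many morphisms therefore normally generate a proper subgroup of the kernel of $\Z/2*\Z/2*\Z/2\to GL(V)$. If $w$ is a word for an element of the kernel outside that subgroup, then $c^{(1,\dots,1)}\in B_w$ gives a morphism which they do not generate.
\end{example}

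\end{document}
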